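# PHONON EMISSION AND ASYMPTOTIC STABILITY OF SOLITONS IN HYDROGEN-BONDED CHAINS

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper we study kinks in two-component hydrogen-bonded chains in which the protons couple nonlinearly to the acoustic mode of the heavy ions. We prove that a subsonic kink is asymptotically stable under all small perturbations of finite energy, provided that none of its linear oscillations is free of radiation. We then verify this condition exactly for the sine-Gordon, $\phi^4$ and $\phi^6$ chains, for every nonzero coupling constant and every subsonic velocity. Without the coupling, the conclusion is false for the sine-Gordon kink and is an open problem for the $\phi^4$ kink. We also treat arbitrary on-site potentials at weak coupling.

## 1. Introduction

In a chain $\cdots\mathrm{X{-}H}\cdots\mathrm{X{-}H}\cdots$ each proton has more than one equilibrium position. The defects that carry charge are described by kinks joining two of these positions. The heavy ions X form a second sublattice, which deforms as a kink goes by. One would like to know whether a disturbed kink recovers its shape. Linear stability only excludes growing modes, and orbital stability only says that the disturbance stays small. Recovery is the stronger property of asymptotic stability.

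Two-component models and their kinks go back to Refs. [1–3], and stability in the sense of Lyapunov was studied in [4]. Bazeia, Nascimento and Toledo [5] considered a class of models with linear derivative coupling. They showed that its kinks solve first-order equations, minimize the energy and are linearly stable, and they asked for an extension to nonlinear coupling. In their class one combination of the two fields is free, so the dynamics reduces to that of a single field.

For a single field, orbital stability is classical [6]. Asymptotic stability in the energy space was proved for the $\phi^4$ kink under odd perturbations [7], and for moving kinks without internal modes under a repulsivity condition [8]. Chen, Li and Yang [9] recently allowed one internal mode, assuming repulsivity and a Fermi golden rule. They also report work of Kowalczyk and Martel on several internal modes, which we have not seen. The results [7–9] exclude a threshold resonance, by hypothesis or by symmetry, and the two standard models have one. The $\phi^4$ problem without symmetry remains open [9]. The sine-Gordon kink is asymptotically stable for data in weighted spaces [10], but not in the energy space, because of wobbling kinks [11].

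In the present paper we show that the heavy ions remove these obstructions. Theorem 1 is a stability criterion for nonlinear couplings, which needs no symmetry, repulsivity or Lorentz invariance. Theorem 2 verifies it for the three kinks worked out in [5], with no smallness assumption on the coupling. Theorem 3 deals with general potentials. We know of no earlier proof of asymptotic stability for such chains.

Several ideas are borrowed. The first-order equations follow Bogomol'nyi [12], and the modulation argument is standard [6, 8]. Virial identities, and the use of exponential weights to absorb a quadratic nonlinearity, come from [7, 8, 13]. Cuccagna and Maeda [14] combine virial identities with linear smoothing estimates. Relaxation through coupling to a wave field appears in [15].

## 2. Two fields with nonlinear coupling

Let $\phi$ describe the protons and $\psi$ the displacement of the heavy ions. We take

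$$
\mathcal L=\tfrac12(\phi_t^2-\phi_x^2)-U(\phi)+\tfrac12\psi_t^2-\tfrac{c^2}{2}\big(\psi_x+G(\phi)\big)^2,\qquad U=\tfrac12h^2,\tag{1}
$$

with $0<c\le1$ and smooth $h=dH/d\phi$ and $G$. The class of Ref. [5] is the case $c=1$, $G=0$, with $\psi$ a linear combination of the two fields used there. We assume that $\phi_-<\phi_+$ are adjacent simple zeros of $h$, that $h>0$ between them, and that $G(\phi_\pm)=0$. We put

$$
m_\pm=|h'(\phi_\pm)|,\quad g_\pm=G'(\phi_\pm),\quad M_\pm^2=m_\pm^2+c^2g_\pm^2,\quad c_\pm=cm_\pm/M_\pm .
$$

With $Z=(\phi,\pi,r,p)=(\phi,\phi_t,\psi_x,\psi_t)$ and $V=U+\frac{c^2}2(r+G)^2$, the equations of motion are

$$
\phi_t=\pi,\qquad \pi_t=\phi_{xx}-V_\phi,\qquad r_t=p_x,\qquad p_t=(V_r)_x .\tag{2}
$$

Perturbations are measured in the energy space $X=H^1\times L^2\times L^2\times L^2$. The energy $E$ and the momentum $P=-\int(\pi\phi_x+pr)\,dx$ are conserved. For $|v|<c$,

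$$
E-vP=\frac12\int\Big[(\pi+v\phi_x)^2+(p+vr)^2+(c^2-v^2)\Big(r+\frac{c^2G}{c^2-v^2}\Big)^2+(1-v^2)\phi_x^2+2U_v\Big]dx,
$$

where $U_v=U-c^2v^2G^2/[2(c^2-v^2)]$.

We call $v$ *admissible* if $|v|<\min c_\pm$ and $U_v>0$ on $(\phi_-,\phi_+)$. The first condition gives $U_v''(\phi_\pm)>0$, and admissible velocities form an open set containing $0$. For such $v$ the first-order equations

$$
\sqrt{1-v^2}\,K'=\sqrt{2U_v(K)},\qquad R=-\frac{c^2G(K)}{c^2-v^2},\tag{3}
$$

with a fixed value of $K(0)$, define a critical point $\Phi_v=(K,-vK',R,-vR)$ of $E-vP$. The kink is the solution $\Phi_v(x-vt)$ of (2).

Let $\varepsilon=(u,w,\rho,q)$ be a fluctuation, depending on the comoving coordinate $\xi$. We write

$$
N=V(K+u,R+\rho)-V(K,R)-V_\phi(K,R)u-V_r(K,R)\rho,
$$

and denote by $N^{(2)}$ its quadratic part. The linearized equation is $\varepsilon_t=\mathcal A_v\varepsilon$, with

$$
\mathcal A_v\varepsilon=v\varepsilon'+\big(w,\ u''-N^{(2)}_u,\ q',\ (N^{(2)}_\rho)'\big).
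$$

We have $\mathcal A_v\Phi_v'=0$ and $\mathcal A_v\partial_v\Phi_v=-\Phi_v'$.

Let us now look at the waves far from the kink. We drop the index $\pm$ and write $c_0$ for $c_\pm$. A wave $e^{i(kx-\Omega t)}$ about the vacuum obeys

$$
(\Omega^2-k^2)(\Omega^2-c^2k^2)=M^2(\Omega^2-c_0^2k^2).\tag{4}
$$

There are two positive branches. We set $\tau=k/\Omega$.

On the *acoustic* branch, $\Omega=\sigma|k|$. If $g=0$, then $\sigma=c=c_0$. Otherwise

$$
k^2=\frac{M^2(\sigma^2-c_0^2)}{(1-\sigma^2)(c^2-\sigma^2)},\qquad c_0<\sigma<c,
$$

so $\sigma$ increases with $|k|$. In both cases $|\Omega'|\ge c_0>|v|$ and $|\tau|\ge1$, and $\Omega'$ and $\tau$ have the sign of $k$.

On the *optical* branch, $|\tau|<1$ and

$$
s(\tau):=\frac1\Omega=\frac1M\Big[(1-\tau^2)\,\frac{1-c^2\tau^2}{1-c_0^2\tau^2}\Big]^{1/2}.
$$

This is a geometric mean of two positive concave functions, the first with negative second derivative, so $s''<0$. Hence $k=\tau/s$ and the group velocity $\Omega'=-s'/(s-\tau s')$ both have positive $\tau$-derivative. There is therefore a unique $k_*$ with $\Omega'(k_*)=v$. We call the corresponding plane wave the *threshold wave*, and put

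$$
\theta=k_*/\Omega(k_*)\in(-1,1),\qquad \omega_*=\Omega(k_*)-vk_*>0 .
$$

On both branches we then have

$$
(\tau-\theta)(\Omega'-v)>0,\tag{5}
$$

except at the threshold wave, where the left side has a zero of order exactly two.

Fix a comoving frequency $\omega=\Omega-vk>0$. Then (4) is a quartic in $k$, with two simple real acoustic roots. The other two roots are real and simple if $\omega>\omega_*$, coincide if $\omega=\omega_*$, and are nonreal conjugates if $\omega<\omega_*$. Negative frequencies follow by complex conjugation. We write $\theta_\pm,\omega_\pm$ for the values of $\theta,\omega_*$ at the two vacua.

A *trapped mode* is a nonzero solution of $\mathcal A_vz=-i\omega z$, with real $\omega\neq0$, which at each end $\xi\to\pm\infty$ tends exponentially to zero or, if $|\omega|=\omega_\pm$, to a multiple of the threshold wave. It is an oscillation that emits nothing.

We use the notation

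$$
|\varepsilon|^2=|u|^2+|u'|^2+|w|^2+|\rho|^2+|q|^2,\qquad \|\varepsilon\|_a^2=\int e^{-2a|\xi|}|\varepsilon|^2d\xi .
$$

**Theorem 1.** *Let $v_0$ be admissible. If $\delta=\|Z(0)-\Phi_{v_0}\|_X$ is small enough, the solution of (2) is global and can be written as*

$$
Z(t,y(t)+\xi)=\Phi_{v(t)}(\xi)+\varepsilon(t,\xi),\qquad \|\varepsilon(t)\|_X+|v(t)-v_0|\le C\delta .
$$

*Suppose also that $\Phi_{v_0}$ has no trapped mode. Then, for some $\nu>0$,*

$$
\int_0^\infty\|\varepsilon\|_\nu^2\,dt\le C\delta^2,\qquad \lim_{t\to\infty}\|\varepsilon(t)\|_\nu=0,
$$

*and $v(t)$ and $\dot y(t)$ converge to a common limit.*

## 3. Stability of the kinks

In this section we prove Theorem 1. We fix $\nu>0$ such that, for $v$ near $v_0$, the kink and its derivatives in $\xi$ and $v$ approach their limits like $O(e^{-4\nu|\xi|})$. We write $\Phi$ and $\mathcal A$ for $\Phi_{v_0}$ and $\mathcal A_{v_0}$.

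In the variables $(\phi,\pi,r+G,p)$ the system (2) is semilinear and locally Lipschitz, so it is locally well posed in the energy space. The identities below are derived for smooth data and extended by continuous dependence.

**Orbital stability.** The second variation of $E-vP$ at $\Phi_v$ is

$$
\int\Big[(w+vu')^2+(q+v\rho)^2+(c^2-v^2)\Big(\rho+\frac{c^2G'(K)u}{c^2-v^2}\Big)^2+(1-v^2)\Big(u'-\frac{K''}{K'}u\Big)^2\Big]d\xi .
$$

It is nonnegative, with kernel spanned by $\Phi_v'$. Since $U_v''(\phi_\pm)>0$, it is coercive on the subspace $\int uK'=0$. Conservation of $E-v_0P$ thus keeps $Z(t)$ within $C\delta$ of the translates of $\Phi$ for all time.

Differentiating $(E-vP)'(\Phi_v)=0$ in $v$ shows that the second variation maps $\partial_v\Phi_v$ to $P'(\Phi_v)\ne0$. Hence $P'(\Phi_v)\partial_v\Phi_v>0$, while $P'(\Phi_v)\Phi_v'=0$. The two conditions

$$
\int uK'\,d\xi=0,\qquad P'(\Phi_v)\varepsilon=0\tag{6}
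$$

are therefore independent on the span of $\Phi_v'$ and $\partial_v\Phi_v$. The implicit function theorem gives $C^1$ functions $y,v$ for which (6) holds, and this proves the first assertion. In particular $\|u\|_\infty\lesssim\delta$.

With $\tilde N=N-N^{(2)}$, the fluctuation satisfies

$$
\varepsilon_t=\mathcal A_v\varepsilon+(\dot y-v)\varepsilon'+\mathbf f+\big(0,-\tilde N_u,0,(\tilde N_\rho)'\big),\qquad \mathbf f=(\dot y-v)\Phi_v'-\dot v\,\partial_v\Phi_v .\tag{7}
$$

The last term of the first equation is $O(|u||\varepsilon|)$ pointwise. We differentiate (6) and use $P'(\Phi_v)\mathcal A_v=0$, which is the linearized conservation of momentum. This gives

$$
\dot v=O(\|\varepsilon\|_\nu^2),\qquad \dot y-v=\ell(\varepsilon)+O(\delta\|\varepsilon\|_\nu),\qquad \ell(\varepsilon)=-\frac{\int(w+v_0u')K'}{\int K'^2},\tag{8}
$$

where $K$ in $\ell$ is taken at $v_0$.

**The flux identity.** The energy and momentum densities of the fluctuation, and their fluxes, are

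$$
\begin{aligned}
\mathcal E&=\tfrac12(w^2+u'^2+q^2)+N, &\mathcal F&=-wu'-qN_\rho,\\
\mathcal P&=-wu'-q\rho, &\mathcal S&=\tfrac12(w^2+u'^2+q^2)+\rho N_\rho-N .
\end{aligned}
$$

Let $N_\xi,N_v$ be the explicit derivatives of $N$, which are $O(e^{-4\nu|\xi|}|u||\varepsilon|)$. From (7),

$$
\begin{aligned}
\partial_t\mathcal P+\partial_\xi(\mathcal S-\dot y\mathcal P)&=-N_\xi+d\mathcal P(\varepsilon)\mathbf f,\\
\partial_t\mathcal E+\partial_\xi(\mathcal F-\dot y\mathcal E)&=-\dot yN_\xi+\dot vN_v+d\mathcal E(\varepsilon)\mathbf f .
\end{aligned}\tag{9}
$$

Let $\Theta$ be odd with $\Theta'=2\nu e^{-2\nu|\xi|}$. Let $\theta=\theta_\pm$ for $\pm\xi>0$, computed at $v_0$. The functional $I=\int\Theta(\mathcal P-\theta\mathcal E)\,d\xi$ is $O(\delta^2)$, and (8) and (9) give

$$
\dot I=B(\varepsilon)+O(\delta\|\varepsilon\|_\nu^2),\qquad B=\int(\Theta'J+\Theta\Sigma)\,d\xi .\tag{10}
$$

Here $J$ and $\Sigma$ are the quadratic parts, at $v=v_0$, of

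$$
\mathcal S-\theta\mathcal F-v(\mathcal P-\theta\mathcal E)\qquad\text{and}\qquad -(1-\theta v)N_\xi+\ell(\varepsilon)(d\mathcal P-\theta\,d\mathcal E)(\varepsilon)\Phi' .
$$

We extend all quadratic forms to complex arguments as Hermitian forms. Up to terms $O(|u||\varepsilon|)$,

$$
J=\tfrac{1+\theta v}2\big(|w|^2+|u'|^2+|q|^2+c^2|\rho|^2\big)+(\theta+v)\operatorname{Re}w\bar u'+(\theta c^2+v)\operatorname{Re}q\bar\rho .\tag{11}
$$

We have $|\alpha_1+\alpha_2|<1+\alpha_1\alpha_2$ for $\alpha_1,\alpha_2\in(-1,1)$. Applied to the pairs $(\theta,v)$ and $(\theta c,v/c)$, this shows that (11) is positive definite in $(u',w,\rho,q)$. Thus $B$ is bounded for $\|\cdot\|_\nu$ and, for some $b_1>0$,

$$
B(z)\ge b_1\|z\|_\nu^2-C\int e^{-2\nu|\xi|}|u|^2-C|\ell(z)|^2 .\tag{12}
$$

**The sign of the flux.** We claim that, at a vacuum, $J\ge0$ on solutions of frequency $\omega$ that do not grow exponentially away from the kink. Moreover, $J=0$ only for decaying solutions and for multiples of the threshold wave.

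By (9), $J$ and its polarization are independent of $\xi$ on solutions of a given real frequency. So waves with different real $k$ are $J$-orthogonal, and a decaying solution is orthogonal to every bounded one.

For a plane wave with amplitudes $(u,\psi)$ one finds $\mathcal E=\Omega^2(|u|^2+|\psi|^2)$ and $\mathcal P=\tau\mathcal E$. Giving $k$ a small imaginary part in the conservation laws yields $\mathcal F=\Omega'\mathcal E$ and $\mathcal S=\Omega'\mathcal P$. Therefore

$$
J=(\tau-\theta)(\Omega'-v)\,\mathcal E ,
$$

and (5) proves the claim for $|\omega|\ne0,\omega_*$.

At $\omega=\omega_*$, the form $J$ on Cauchy data is nonnegative by continuity from above. It vanishes on the threshold wave, which is therefore in its kernel. The fourth solution is the limit of $(e_{k_1}-e_{k_2})/(k_1-k_2)$, where $e_{k_1},e_{k_2}$ are the two optical waves and $k_1<k_*<k_2$. This quotient is orthogonal to the acoustic waves. Its flux is $[J(e_{k_1})+J(e_{k_2})]/(k_1-k_2)^2$, which stays above a positive constant because the zero in (5) has order two.

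At $\omega=0$ there are a decaying solution, a growing solution, and the constants with $w=0$ and $u=-c^2g\rho/M^2$. On the constants,

$$
J=\tfrac{1+\theta v}2(|q|^2+c_0^2|\rho|^2)+(\theta c_0^2+v)\operatorname{Re}q\bar\rho ,
$$

which is positive definite. The claim is proved.

**A linear estimate.** From now on we assume that there is no trapped mode. Let us call $z$ *exact* if it satisfies (6) at $v_0$ and, for some real $\omega$,

$$
(\mathcal A+i\omega)z+\ell(z)\Phi'=0 .\tag{13}
$$

This is a first-order system for $(u,u',\rho,q)$. Its matrix tends exponentially to constant matrices $C_\pm(\omega)$, and its source decays exponentially.

Suppose that $z$ is exact and $\|z\|_a<\infty$ for every $a>0$. Variation of constants gives $z=z^\pm+O(e^{-\nu|\xi|})$ at the two ends, where $z^\pm$ are vacuum solutions without exponential growth. The quadratic part of (9) reads $J'=\Sigma$ on each half-line, so

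$$
B(z)=J(z^+)+J(z^-)\ge0 .
$$

Equality forces $z=0$. Indeed, if $\omega\neq0$, then $z+\ell(z)\Phi'/(i\omega)$ is a trapped mode or zero, and so it is zero. If $\omega=0$, then $z-\ell(z)\partial_v\Phi$ decays and is annihilated by $\mathcal A$. After one integration it lies in the kernel of the second variation, so it is a multiple of $\Phi'$. In both cases (6) gives $z=0$.

Next we show that there are $a\in(0,\nu)$ and $b\in(0,b_1/2)$ such that

$$
B(z)\ge2b\|z\|_\nu^2\quad\text{for all exact } z \text{ with } \|z\|_a<\infty .\tag{14}
$$

If not, there are exact $z_n$ with $\|z_n\|_\nu=1$, $\|z_n\|_{a_n}<\infty$, $a_n\to0$ and $\limsup B(z_n)\le0$. We pass to subsequences freely.

If $|\omega_n|\to\infty$, then (13) gives $z_n\rightharpoonup0$, and its first component gives $e^{-\nu|\xi|}u_n\to0$ in $L^2$. This contradicts (12).

If $\omega_n\to\omega$, take any $\alpha\in(0,\nu)$ such that no eigenvalue of $C_\pm(\omega)$ has real part $\pm\alpha$. On $\xi>0$, integrate the spectral components with real part below $\alpha$ from $0$, and the others from infinity. Do the same on $\xi<0$. This bounds $\|z_n\|_\alpha$ uniformly for large $n$. Since $\alpha$ can be arbitrarily small, the weak limit $z$ is exact and has no exponential growth. Also, $e^{-\nu|\xi|}u_n$ converges in $L^2$ by Rellich's theorem. Hence (12) gives

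$$
B(z_n)=B(z)+B(z_n-z)+o(1)\ge B(z)+b_1\|z_n-z\|_\nu^2+o(1).\tag{15}
$$

It follows that $\|z\|_\nu=1$ and $B(z)=0$, a contradiction. This proves (14).

For general $z$, let $\mathcal R_\omega(z)$ be the $H^{-1}$ norm of $\operatorname{sech}(\nu\xi)$ times the left side of (13), plus the moduli of the two expressions in (6). Then for every $\eta>0$ there is $C_\eta$, independent of $\omega$, such that

$$
b\|z\|_\nu^2\le B(z)+\eta\|z\|_a^2+C_\eta\mathcal R_\omega(z)^2 .\tag{16}
$$

Otherwise there is a sequence with $\|z_n\|_\nu=1$, $B(z_n)\le b$, $\|z_n\|_a$ bounded and $\mathcal R_{\omega_n}(z_n)\to0$. Its weak limit is exact if $\omega_n$ converges, and is zero if $|\omega_n|\to\infty$. Then (14) and (15) give $\liminf B(z_n)\ge2b$, which is impossible.

**Control of the far field.** We now show that, for this $a$ and for $\delta$ small,

$$
\int_0^{t_1}\|\varepsilon\|_a^2\,dt\le C_a\Big(\delta^2+\int_0^{t_1}\|\varepsilon\|_\nu^2\,dt\Big)\quad\text{for all } t_1>0.\tag{17}
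$$

By reflection it is enough to treat $\xi>0$. Constants in this step may depend on $a$.

Let $\alpha=a/2$. Let $\vartheta$ be smooth, equal to $0$ for $\xi\le0$ and to $1$ for $\xi\ge1$, and set $Y=e^{-\alpha\xi}\vartheta\varepsilon$. With $\kappa=ik+\alpha$, the Fourier transform of (7) gives

$$
\hat Y_t=\big[A+\alpha(\dot y-v)+ik\dot y\big]\hat Y+\hat F,\qquad \|F\|_X\lesssim\|\varepsilon\|_\nu+\big\|\vartheta u\,|Y|\big\|_{L^2}.\tag{18}
$$

Here $A=A_0(\kappa)+\alpha v$, and $A_0$ is the symbol at the vacuum,

$$
A_0(\kappa)z=\big(w,\ (\kappa^2-m^2)u-c^2g(\rho+gu),\ \kappa q,\ c^2\kappa(\rho+gu)\big).
$$

We construct a Hermitian form $\mathcal X(k,v)$ that increases along $\dot z=Az$. For large $|k|$ we take

$$
\mathcal X(z)=\operatorname{Re}(w\,\overline{\kappa u}+q\bar\rho)=-\mathcal P .
$$

Conservation of momentum for $e^{\kappa x}z(t)$ shows that its derivative is $2\alpha(\mathcal S-v\mathcal P)$. By (11) with $\theta=0$, there is $k_0$ such that this dominates $(1+k^2)|u|^2+|w|^2+|\rho|^2+|q|^2$ for $|k|\ge k_0$.

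For $|k|<k_0$ we use the map $\mathcal X\mapsto A^*\mathcal X+\mathcal XA$ on Hermitian matrices. Its determinant is the real polynomial

$$
\Delta(k,v)=\prod_{i,j}(\bar\lambda_i+\lambda_j),
$$

where the $\lambda_j$ are the eigenvalues of $A$. Cramer's rule gives a polynomial $\mathcal X_0$ with $A^*\mathcal X_0+\mathcal X_0A=\Delta\,\mathbb 1$. We take $\mathcal X=\Delta\mathcal X_0$.

The polynomial $\Delta(\cdot,v_0)$ is not zero. To see this, let $k$ be large and let $z$ be an eigenvector of $A$ with eigenvalue $\lambda=\lambda^0+\alpha v$. The form for large $k$ satisfies

$$
\operatorname{Re}\lambda\cdot\mathcal X(z)>0,\qquad \mathcal X(z)=\operatorname{Re}(\lambda^0\bar\kappa)\big(|u|^2+|\rho/\kappa|^2\big).
$$

By (4), $\lambda^0/\kappa$ is close to $\pm1$ or $\pm c$. So $\operatorname{Re}\lambda$ is nonzero and has the sign of $\operatorname{Im}\lambda/k$, which rules out $\bar\lambda_i+\lambda_j=0$.

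Let $D$ be the Fourier multiplier equal to $|\Delta(k,v)|$ for $|k|<k_0$, and to $1$ elsewhere. In the energy norm, $\mathcal X$ is bounded by $CD$. Differentiating $\int\mathcal X(k,v(t))(\hat Y)\,dk$, we get for some $b_2>0$

$$
\frac{d}{dt}\int\mathcal X(\hat Y)\,dk\ge b_2\|DY\|_X^2-C\|DY\|_X\big(\|F\|_X+\delta|\dot y-v|\big)-C\delta^2|\dot v| .
$$

Together with (8) and (18), this yields

$$
\int_0^{t_1}\|DY\|_X^2\,dt\lesssim\delta^2+\int_0^{t_1}\Big(\|\varepsilon\|_\nu^2+\big\|\vartheta u\,|Y|\big\|_{L^2}^2\Big)dt .\tag{19}
$$

It remains to compensate for the zeros of $D$. For $v$ near $v_0$, the polynomial $\Delta(\cdot,v)$ has degree at most some fixed $n$, and its coefficient vector is bounded away from zero. We factor it as a constant times $\prod(k-z_j)/(1+|z_j|)$. The constant is then bounded below, and so

$$
D(k)\gtrsim\prod_{j=1}^n\min(1,|k-k_j|)
$$

uniformly in $v$, with $k_j=\operatorname{Re}z_j$. If the degree is less than $n$, the missing $k_j$ are arbitrary. Define

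$$
S_jf(\xi)=\int_0^1e^{-ik_js}f(\xi+s)\,ds,\qquad Q=\prod_j(1-S_j)=1-S .
$$

The symbol of $1-S_j$ is $O(\min(1,|k-k_j|))$, so $\|Qf\|_2\lesssim\|Df\|_2$. In the norm $\|e^{\alpha\xi/2}f\|_4$, each $S_j$ has norm at most $\int_0^1e^{-\alpha s/2}ds<1$. Thus $Q$ has a uniformly bounded inverse there, and

$$
\|e^{\alpha\xi/2}f\|_4^2\lesssim\|e^{\alpha\xi/2}Qf\|_4^2\le\|e^{\alpha\xi}Qf\|_\infty\|Qf\|_2\lesssim\|e^{\alpha\xi}f\|_\infty\|Df\|_2 .\tag{20}
$$

Let $f$ be a component of $Y$, or the derivative of its first component $Y_1$. Then $\|e^{\alpha\xi}Sf\|_\infty\lesssim\|e^{\alpha\xi}f\|_2\lesssim\delta$, and also $\|e^{\alpha\xi}Y_1\|_\infty\lesssim\delta$. We write $f=Qf+Sf$ and apply (20) to $Y_1$ and to $Sf$, obtaining

$$
\|\vartheta uf\|_2\lesssim\delta\|Qf\|_2+\|e^{\alpha\xi/2}Y_1\|_4\|e^{\alpha\xi/2}Sf\|_4\lesssim\delta\|DY\|_X .
$$

The last term in (19) is therefore absorbed by the left side.

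Finally, let $\tilde Q$ be built like $Q$ from the operators $f\mapsto\int_0^1e^{ik_js}f(\xi-s)\,ds$. These preserve support in $\xi\ge0$ and are uniform strict contractions for $\|e^{-\alpha\xi}f\|_2$. Hence

$$
\|e^{-\alpha\xi}f\|_2\lesssim\|e^{-\alpha\xi}\tilde Qf\|_2\le\|\tilde Qf\|_2\lesssim\|Df\|_2 .
$$

Since $2\alpha=a$, this and (19) give (17).

**End of the proof.** Let $\vartheta_1(t)$ be piecewise linear, equal to $1$ on $[1,t_1-1]$ and to $0$ outside $[0,t_1]$. We apply (16) to

$$
z(\omega)=(2\pi)^{-1/2}\int e^{i\omega t}\vartheta_1\varepsilon\,dt
$$

and integrate over $\omega$ with Plancherel's theorem. Put $\mathcal N=\int_0^{t_1}\|\varepsilon\|_\nu^2dt$. From (6)–(8) we have $\int\mathcal R_\omega^2\,d\omega\lesssim\delta^2+\delta^2\mathcal N$. From (10) we have $\int\vartheta_1^2B(\varepsilon)\,dt\lesssim\delta^2+\delta\mathcal N$. With (17) we arrive at

$$
b\,\mathcal N\le\eta C_a\mathcal N+C'_\eta(\delta^2+\delta\mathcal N).
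$$

Choosing $\eta=b/(2C_a)$, and then $\delta$ small, gives $\mathcal N\lesssim\delta^2$ uniformly in $t_1$.

For large $C$, the quantity $\int e^{-2\nu|\xi|}(\mathcal E+Cu^2)\,d\xi$ is comparable to $\|\varepsilon\|_\nu^2$. By (7) and (9) its time derivative is $O(\|\varepsilon\|_\nu^2)$. It is thus integrable with integrable derivative, and so tends to zero. By (8), $\dot v$ is integrable and $\dot y-v\to0$. This proves Theorem 1. ∎

## 4. Three models of hydrogen-bonded chains

We now take the coupling

$$
G=\gamma h,\qquad \Gamma=c^2\gamma^2>0,
$$

which is of the type used in [2, 3]. Here $c_\pm=c_0=c/\sqrt{1+\Gamma}$ and $U_v=\beta U$, with $\beta=1-\Gamma v^2/(c^2-v^2)$. Every velocity below the long-wave sound speed $c_0$ is admissible, and the kink is the static one, rescaled.

Let us write the equations for a trapped mode. In terms of the stress $\mathsf n=c^2\gamma(r+\gamma h)$, the system (2) gives

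$$
\phi_{tt}-\phi_{xx}+h'(\phi)(h+\mathsf n)=0,\qquad \mathsf n_{tt}-c^2\mathsf n_{xx}=\Gamma h_{tt},
$$

and on the kink $\mathsf n=-(1-\beta)h$. Put $W=h'(K)$. Let $n$ be $(1-v^2)/\beta$ times the fluctuation of $\mathsf n+(1-\beta)h$. We rescale $\xi$ and $\omega$ so that $K'=h(K)$. Linearization then gives

$$
\big[-(1-v^2)\partial^2+2i\omega v\,\partial-\omega^2+(1-v^2)(W^2+W')\big]u+Wn=0,\tag{21}
$$

$$
\mathfrak a\,n=\Lambda\,\mathfrak b\,(Wu),\tag{22}
$$

where

$$
\mathfrak b=2i\omega v\,\partial-\omega^2,\qquad \mathfrak a=\mathfrak b-(c^2-v^2)\partial^2,\qquad \Lambda=\frac{\Gamma c^2(1-v^2)}{\beta(c^2-v^2)}>0 .
$$

For $\omega\ne0$, the polynomials $\mathfrak a$ and $\mathfrak b$ in $\partial$ are coprime, say $\mathfrak p\mathfrak a+\mathfrak q\mathfrak b=1$. The function $f=\mathfrak p(Wu)+\mathfrak q\,n/\Lambda$ then satisfies

$$
Wu=\mathfrak af,\qquad n=\Lambda\mathfrak bf .\tag{23}
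$$

For a trapped mode $f\neq0$, since $u=n=0$ implies $z=0$.

The parameters of the three models in [5] can be scaled away. With $T=\tanh\xi$, each has $W=-d\,(T-T_0)$:

| model | $h$ | $K$ | $d$ | $T_0$ |
|---|---|---|---|---|
| sine-Gordon | $\sin\phi$ | $2\arctan e^\xi$ | $1$ | $0$ |
| $\phi^4$ | $1-\phi^2$ | $T$ | $2$ | $0$ |
| $\phi^6$ | $\phi(1-\phi^2)$ | $\sqrt{(1+T)/2}$ | $3/2$ | $-1/3$ |

We first show that a trapped mode must be elementary. The argument is the classical one for Fuchsian equations. In the variable $T$, the system (21)–(22) has regular singular points at $\pm1$ and no other finite singularity. Its solutions grow at most like a power as $T\to\infty$, because $\mathbf u=(u,u'/T,n,n'/T)$ satisfies $|d\mathbf u/dT|\le C|\mathbf u|/|T|$ there.

A trapped mode requires $|\omega|\le\min\omega_\pm$. At $\pm\infty$ it behaves like a single exponential $e^{ik_\pm\xi-\mu_\pm|\xi|}$, where $\mu_\pm\ge0$ and $\mu_\pm=0$ only if $|\omega|=\omega_\pm$. No other exponent decays faster. So the Frobenius series in $e^{-2|\xi|}$ with this leading term exists and has no logarithms, and it is the only solution with this behaviour.

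After division by suitable powers of $1-T$ and $1+T$, the mode is therefore an entire function of $T$ with power growth, that is, a polynomial. The same holds for $f$, and so

$$
f=e^{\lambda\xi}\operatorname{sech}^\mu\!\xi\;F(T),\qquad \operatorname{Re}(\mu\mp\lambda)=\mu_\pm,\tag{24}
$$

with $F$ a nonzero polynomial.

We now expand about the pole of $T$. With $\zeta=\xi-i\pi/2$ we have $T=\zeta^{-1}+O(\zeta)$ and, up to a constant factor,

$$
f=\zeta^{-\sigma}(1+f_1\zeta+\cdots),\qquad \sigma=\mu+\deg F,\qquad \operatorname{Re}\sigma\ge0 .
$$

If $\sigma=0$, then $f$ is a pure exponential, and so is $\mathfrak af$. But $\mathfrak af=Wu$ vanishes at the real zero of $W$. Hence $u=0$, and (21) gives $n=0$, a contradiction.

If $\sigma\neq0$, then (23) gives $u\sim\zeta^{-\sigma-1}$ and $n=O(\zeta^{-\sigma-1})$. The leading term of (21) then requires $(\sigma+1)(\sigma+2)=d(d+1)$. We conclude that

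$$
\sigma=d-1\ne0 .\tag{25}
$$

For the next order, put $s=\omega v/(c^2-v^2)$. From (23),

$$
u=u_0\zeta^{-d}(1+u_1\zeta+\cdots),\qquad n=-2i\Lambda s\,u_0\zeta^{-d}+O(\zeta^{1-d}),
$$

where

$$
u_0=(c^2-v^2)(d-1),\qquad u_1=T_0+\frac{(d-2)f_1+2is}{d}.
$$

Also $W^2+W'=d(d+1)\zeta^{-2}-2d^2T_0\zeta^{-1}+O(1)$. The coefficient of $\zeta^{-d-1}$ in (21) gives $u_1=dT_0+i(\omega v-\Lambda s)/(1-v^2)$. Comparing the two expressions for $u_1$, we find

$$
(d-2)f_1=d(d-1)T_0+is\Big[\frac{d\,(c^2-v^2-\Lambda)}{1-v^2}-2\Big].\tag{26}
$$

Let us consider first the sine-Gordon chain. Here $d=1$, which contradicts (25).

As a second system we take the $\phi^4$ chain. Here (26) reads $s(c^2-1-\Lambda)=0$. Since $c\le1$ and $\Lambda>0$, this forces $v=0$. Then $k_\pm=0$ and $\mu_+=\mu_-$, so $\lambda=0$. By (25), $f$ is $\operatorname{sech}\xi$ or $T+\text{const}$. In either case $\mathfrak af=-(c^2f''+\omega^2f)$ must vanish at $\xi=0$.

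- If $f=\operatorname{sech}\xi$, this gives $\omega^2=c^2$ and $u=c^2T\operatorname{sech}\xi$. Equation (21) becomes $(3-\omega^2)c^2+2\Lambda\omega^2=0$.
- If $f=T+\text{const}$, the constant is zero and $u=c^2(T^2-1)+\omega^2/2$. The coefficient of $T^2$ in (21) is $\omega^2(3-c^2+2\Lambda)$, which must vanish.

Both cases require $c^2=3+2\Lambda$, which is impossible.

The third system is the $\phi^6$ chain. Here (25) gives $\mu=1/2$ and $F$ constant, so $f_1=\lambda$. The real part of (26) gives $\operatorname{Re}\lambda=1/2$. Hence $\mu_+=0$ and $|\omega|=\omega_+$. But (4) is homogeneous in $(\Omega,k,M)$ and $M_+=2M_-$, so $\omega_+=2\omega_-$. This contradicts $|\omega|\le\omega_-$.

None of the three kinks has a trapped mode, and we have proved the following result.

**Theorem 2.** *Let $h$ be $\sin\phi$, $1-\phi^2$ or $\phi(1-\phi^2)$, and let $G=\gamma h$. For every $\gamma\neq0$, every $0<c\le1$ and every $|v_0|<c/\sqrt{1+c^2\gamma^2}$, the kink $\Phi_{v_0}$ is asymptotically stable. That is, all conclusions of Theorem 1 hold for every sufficiently small perturbation in the energy space.*

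The other kinks and the antikinks of these models follow by symmetry. The condition $\gamma\ne0$ cannot be dropped, because at $\gamma=0$ the wobbling sine-Gordon kinks [11] solve (2) with $\psi=0$.

## 5. Other on-site potentials

We keep $G=\gamma h$, but let $h$ be any function allowed in Section 2. At $v=0$, Eqs. (21) and (22) become

$$
(L-\omega^2)u+Wn=0,\qquad c^2n''+\omega^2n=\Gamma\omega^2Wu,\qquad L=-\partial^2+W^2+W' .\tag{27}
$$

The potential of $L$ converges exponentially. So, up to scale, there are finitely many nonzero bounded solutions of $L\varphi_j=\omega_j^2\varphi_j$ with $0<\omega_j\le\min m_\pm$. They are the internal modes and a possible threshold resonance.

The functions

$$
F_j(k)=\int e^{ik\xi}(W\varphi_j)'\,d\xi
$$

are analytic near the real axis. None vanishes identically. Otherwise $W\varphi_j$ would be constant, and hence zero because $W$ changes sign. Therefore the set $\mathcal Z$ of those $c\in(0,1]$ for which some $F_j(\omega_j/c)$ vanishes has no accumulation point in $(0,1]$.

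Fix $c\notin\mathcal Z$. Suppose that trapped modes $(u_l,n_l)$ exist along a sequence $\Gamma_l\to0$, with frequencies $\omega^{(l)}>0$. Since $\omega^{(l)}\le\sqrt{1+\Gamma_l}\,\min m_\pm$, we may assume that $\omega^{(l)}\to\omega\in[0,\min m_\pm]$. The decay rates $\mu_\pm^{(l)}$ tend to $(m_\pm^2-\omega^2)^{1/2}$.

At each end the mode is a multiple of the Jost solution with the fastest decaying exponent. After that exponential is factored out, the Jost solution solves a Volterra equation from infinity. Its kernel is a uniformly polynomially bounded matrix times $O(e^{-4\nu|\xi|})$, so the solution depends continuously on the parameters.

We normalize the Cauchy data at $\xi=0$ and pass to a subsequence. Then $u_l$ converges, boundedly and locally in $C^1$, to a nonzero bounded solution of $L\varphi=\omega^2\varphi$. Moreover, uniformly in $l$,

$$
(Wu_l)'=C_\pm^{(l)}\mu_\pm^{(l)}e^{-\mu_\pm^{(l)}|\xi|}+O(e^{-\nu|\xi|}),\qquad \pm\xi>0,\tag{28}
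$$

with convergent constants $C_\pm^{(l)}$.

If $\omega>0$, then $\varphi$ is a multiple of some $\varphi_j$. We differentiate the second equation in (27), multiply by $e^{i\omega^{(l)}\xi/c}$ and integrate. Since $n_l'$ and $n_l''$ decay, we get

$$
\int e^{i\omega^{(l)}\xi/c}(Wu_l)'\,d\xi=0 .
$$

By (28) we may pass to the limit. This includes the case $\mu_\pm^{(l)}\to0$, where the first term of (28) contributes $O(\mu_\pm^{(l)})$. Hence $F_j(\omega_j/c)=0$, contrary to the choice of $c$.

If $\omega=0$, then $\varphi$ is a multiple of $K'$, and $u_l$ decays at a uniform exponential rate. Integrating the second equation in (27) from infinity gives $\|n_l'\|_\infty\lesssim\Gamma_l(\omega^{(l)})^2$. We test the first equation against $K'$ and use $LK'=0$ and $WK'=K''$. This gives

$$
(\omega^{(l)})^2\int u_lK'=-\int K'n_l' .
$$

So $\int u_lK'\to0$, again a contradiction. We have obtained the following result.

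**Theorem 3.** *Let $h$ be any smooth function with adjacent simple zeros $\phi_\pm$, and let $G=\gamma h$. For every $c\in(0,1]$ outside the discrete set $\mathcal Z$, there is $\gamma_0>0$ such that the static kink satisfies all conclusions of Theorem 1 whenever $0<|\gamma|<\gamma_0$.*

The uncoupled kink may have any number of internal modes, as well as a threshold resonance. Sufficiently slow kinks are also covered, since they are small perturbations of the static one.

## 6. Ending comments

In this paper we have extended the route of Ref. [5] to nonlinear couplings and unequal sound speeds, and we have replaced linear stability by asymptotic stability. Internal modes and threshold resonances obstruct the relaxation of a one-component kink, but in the two-component chain they lie inside the acoustic band and radiate. In the sine-Gordon, $\phi^4$ and $\phi^6$ chains no oscillation avoids this, whatever the nonzero coupling constant and the subsonic velocity.

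The convergence is local in space, as it must be when radiation carries energy away, and we obtain no pointwise decay rate. The allowed size of the perturbation depends on $\gamma$, so the one-component $\phi^4$ problem is not settled here. Supersonic kinks, bell-shaped solitons and lattice effects are also outside the present results.
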